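# On the Laurent property and the Somos relations of the trilinear Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The τ-function of the lattice Boussinesq system satisfies a trilinear equation on a 9-point stencil. Van der Kamp, Nijhoff, McLaren and Quispel proved that its (2,1)-periodic reduction has the Laurent property, and asked whether the higher periodic reductions admit bilinear recurrences. We prove that the lattice equation itself has the Laurent property, for general coefficients and every staircase of initial values. We then answer their question affirmatively. For every period $(s_1,s_2)$ with coprime nonzero entries, the matrix $(x_{\nu+k}x_{\nu-k})$ of the reduced sequence has rank at most $2^{|s_1|+|s_2|-1}$, with equality for generic data. It follows that all these reductions have vanishing algebraic entropy. We also obtain the Laurent property for the bilinear lattice Gel'fand–Dikii systems of every order.

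## 1 Introduction

The lattice Boussinesq (BSQ) equation is the member $N=3$ of the lattice Gel'fand–Dikii (GD) hierarchy [1]. Zhang, Zhao and Nijhoff [2] found that its τ-function obeys a trilinear equation, for which elliptic solutions were constructed in [3]. Writing $\tau=\tau(n,m)$ and $\tau_{ij}=\tau(n+i,m+j)$, the equation with general coefficients is

$$
\Gamma:=\big(A\tau_{01}\tau_{0,-1}+B\tau_{10}\tau_{-1,0}+C\tau_{11}\tau_{-1,-1}\big)\tau+D\big(\tau_{-1,1}\tau_{10}\tau_{0,-1}+\tau_{1,-1}\tau_{01}\tau_{-1,0}\big)=0. \tag{1.1}
$$

Throughout, a period is a vector $\mathbf s=(s_1,s_2)$ with $s_1\neq0$ and $s_2>0$, and we put $d=|s_1|+s_2$. If $s_1,s_2$ are coprime, an $\mathbf s$-periodic solution has the form $\tau(n,m)=x_{s_2n-s_1m}$, and (1.1) becomes a recurrence of order $2d$:

$$
\begin{aligned}
&\big(Ax_{\nu+s_1}x_{\nu-s_1}+Bx_{\nu+s_2}x_{\nu-s_2}+Cx_{\nu+s_1-s_2}x_{\nu-s_1+s_2}\big)x_\nu\\
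&\qquad+D\big(x_{\nu-s_1-s_2}x_{\nu+s_1}x_{\nu+s_2}+x_{\nu+s_1+s_2}x_{\nu-s_1}x_{\nu-s_2}\big)=0.
\end{aligned}\tag{1.2}
$$

Van der Kamp, Nijhoff, McLaren and Quispel [4] proved the Laurent property of (1.2) for $\mathbf s=(2,1)$, and of the (2,1)-reduction of a GD system with $N=4$. Both proofs rest on computing iterates and checking coprimality. They suggested that (1.1) itself has the Laurent property and vanishing entropy. After Somos pointed out a bilinear recurrence for their (2,1)-sequence, they asked whether the sequences from all higher reductions satisfy one.

The Laurent property of the bilinear AKP (Hirota–Miwa, or octahedron) equation is due to Fomin and Zelevinsky [5], and Mase [6] showed that it survives gauge transformations and reductions. This does not settle (1.1), because the passage to AKP introduces a second function, whose values appear in the denominators. That theta functions give bilinear recurrences through their addition formula is also known, see [7] for genus two and [8] for Somos-6. The rank of $(x_{\nu+k}x_{\nu-k})$ as a measure of such relations goes back to Avdeeva and Bykovskii, and [9] treats it for Somos-6 and Somos-7.

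In section 2 we lift solutions of (1.1) to AKP. In section 3 we remove the second function by a valuation argument and prove the Laurent property (Propositions 3 and 4). In section 4 we show that theta functions of trigonal curves give a Zariski dense set of solutions of each reduction. In section 5 we determine the rank (Proposition 7), which answers the question of [4], and deduce that the growth of (1.2) is at most quadratic. Section 6 treats the GD systems of all orders.

## 2 From trilinear BSQ back to lattice AKP

In [4], equation (1.1) is derived by eliminating an auxiliary function from two copies of AKP. We need the converse. Let $\tau$ be a nowhere vanishing solution of (1.1) in a field, with $ACD\ne0$, and consider the following rescaled form of the linear system of [4]:

$$
\tau_{11}\varphi=\tau_{01}\varphi_{10}+\tau_{10}\varphi_{01}, \tag{2.1a}
$$

$$
C\tau_{-1,0}\varphi_{11}+A\tau\varphi_{01}=D\tau_{-1,1}\varphi_{10}. \tag{2.1b}
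$$

It assigns one relation to each triangle of a triangular lattice, so it is a discrete connection in the sense of [10].

Using (2.1a) to remove $\varphi_{01}$ and $\varphi_{11}$ from (2.1b), we get

$$
C\tau_{-1,0}\tau_{10}\,\varphi_{20}-w\,\varphi_{10}-A\tau\tau_{20}\,\varphi=0 \tag{2.2}
$$

with $w=w^+$. Using instead (2.1b) to remove $\varphi_{1,-1}$ and $\varphi_{2,-1}$ from the $(1,-1)$-shift of (2.1a), we get (2.2) with $w=w^-$. Here

$$
\begin{aligned}
w^+&=\big(C\tau_{-1,0}\tau_{10}\tau_{21}-D\tau_{-1,1}\tau_{10}\tau_{20}-A\tau\tau_{01}\tau_{20}\big)/\tau_{11},\\
w^-&=\big(C\tau\tau_{20}\tau_{-1,-1}-D\tau_{2,-1}\tau_{-1,0}\tau-A\tau_{-1,0}\tau_{10}\tau_{1,-1}\big)/\tau_{0,-1}.
\end{aligned}
$$

Expanding both sides gives the identity $\tau_{0,-1}\tau_{11}(w^+-w^-)=\tau_{-1,0}\Gamma_{10}-\tau_{20}\Gamma$. Hence $w^+=w^-$.

**Lemma 1.** *The solutions of (2.1) form a two-dimensional space, on which any two horizontally adjacent values of $\varphi$ are coordinates.*

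*Proof.* Two adjacent values determine a solution of (2.2) on their row. Define the row above by (2.1a). Then (2.1b) holds between the two rows, because it is equivalent to (2.2) with $w^+$. The new row therefore satisfies (2.2) with $w^-=w^+$, and we can continue upwards. To go downwards, exchange the roles of (2.1a) and (2.1b). ∎

We record three more consequences of (2.1), with $u=A\tau\tau_{01}+D\tau_{-1,1}\tau_{10}$:

$$
C\tau_{-1,0}\tau_{01}\,\varphi_{11}+u\,\varphi_{01}-D\tau_{-1,1}\tau_{11}\,\varphi=0, \tag{2.3}
$$

$$
C\tau_{-1,0}\tau_{10}\,\varphi_{11}-u\,\varphi_{10}+A\tau\tau_{11}\,\varphi=0, \tag{2.4}
$$

$$
C\tau_{-1,0}\tau_{01}\,\varphi_{02}+\big(B\tau_{-1,1}\tau_{01}+D\tau_{-1,2}\tau\big)\varphi_{01}+D\tau_{-1,1}\tau_{02}\,\varphi=0. \tag{2.5}
$$

The first two follow by eliminating $\varphi_{10}$ or $\varphi_{01}$ from (2.1). For the third, remove $\varphi_{11}$ from (2.3) by the $(0,1)$-shift of (2.1a), and simplify the coefficient of $\varphi_{01}$ with $\Gamma_{01}=0$.

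### A bilinear equation on two rows

Put $F(2n,m)=\tau(n,m)$ and $F(2n-1,m)=\varphi(n,m)$. Then (2.1) is the case $N=3$ of

$$
a_kF(k,m)F(k+N,m+1)+b_kF(k+N,m)F(k,m+1)+c_kF(k+N-1,m)F(k+1,m+1)=0, \tag{2.6}
$$

where $N\ge2$ and the coefficients have period $N-1$ in $k$. Indeed, $(a_k,b_k,c_k)$ equals $(1,-1,-1)$ for odd $k$ and $(C,-D,A)$ for even $k$.

Let $\varepsilon=\pm1$. Let $(\kappa_m)$ be integers, unbounded above and below, with $\kappa_m\le\kappa_{m+\varepsilon}$, and put

$$
\mathcal I=\{(k,m):\ \kappa_m\le k<\kappa_{m+\varepsilon}+N\}.
$$

**Lemma 2.** *Let $F$ be a nowhere vanishing solution of (2.6) with nonzero coefficients. Every value of $F$ is a Laurent polynomial over $\mathbb Z$ in the coefficients and the values on $\mathcal I$.*

*Proof.* We use [5, Theorem 1.6], which concerns the recurrence

$$
y_{i,j,l}\,y_{i,j,l-2}=y_{i+1,j,l-1}\,y_{i-1,j,l-1}+y_{i,j+1,l-1}\,y_{i,j-1,l-1}
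$$

on the lattice where $i+j+l$ is even. Call $(\pm1,0,1)$ and $(0,\pm1,1)$ the steps, and let $\mathbf t=(0,0,2)$. Suppose that a set $\mathcal H$ is closed under the steps, and that each of its points can be reached from only finitely many others. The theorem says that all values on $\mathcal H$ are Laurent polynomials over $\mathbb Z$ in the values on $\mathcal H\setminus(\mathcal H+\mathbf t)$.

Define

$$
f(n,m,j)=\alpha_j^n\beta_j^m\,F\big((N-1)n-j,\,m\big),
$$

where $\alpha_0=\beta_0=1$, $\alpha_j/\alpha_{j-1}=\pm c_{-j}/a_{-j}$ and $\beta_j/\beta_{j-1}=\pm b_{-j}/a_{-j}$. Then (2.6) becomes

$$
f(n,m,j)f(n+1,m+1,j-1)\pm f(n+1,m,j-1)f(n,m+1,j)\pm f(n+1,m,j)f(n,m+1,j-1)=0.
$$

Choose the signs so that the first product (for $\varepsilon=-1$) or the second (for $\varepsilon=1$) equals the sum of the other two. After a change of lattice basis this is the recurrence above.

The projection $(n,m,j)\mapsto((N-1)n-j,m)$ sends $\mathbf t$ to $(N,-\varepsilon)$. It sends the four steps to nonzero vectors in the quadrant spanned by $(1,0)$ and $(0,-\varepsilon)$. So the preimage $\mathcal H$ of $\{k\ge\kappa_m\}$ satisfies both hypotheses, and $\mathcal H\setminus(\mathcal H+\mathbf t)$ is the preimage of $\mathcal I$. This proves the claim for $k\ge\kappa_m$. The reflection $(k,m)\mapsto(-k,-m)$ preserves the form of (2.6) and of $\mathcal I$, and gives the remaining values. ∎

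## 3 Laurentness of trilinear BSQ and of its periodic reductions

A *staircase* $S$ of type $\varepsilon=\pm1$ is a doubly infinite lattice path with steps $(1,0)$ and $(0,\varepsilon)$, both of which occur infinitely often in both directions. Its row $m$ is an interval $\ell_m\le n\le\ell_{m+\varepsilon}$. Initial values for (1.1) are given on the *band*

$$
\mathcal B=S+\{0,-1\}\times\{0,-\varepsilon\},
$$

cf. [11]. The evolution divides by the *leading coefficient* $\Lambda$, which is $D$ for $\varepsilon=1$ and $C$ for $\varepsilon=-1$.

Moving $S$ across a unit square replaces one corner of a stencil by the opposite corner, and (1.1) relates these two values birationally. Consequently, when the coefficients and initial values are indeterminates, they determine a nowhere vanishing solution on $\mathbb Z^2$. This remains true when one coefficient other than $\Lambda$ is set to zero.

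**Proposition 3.** *For every staircase, all values of the solution of (1.1) lie in*

$$
\mathcal R=\mathbb Z[A,B,C,D,\Lambda^{-1}]\big[\tau(\mathbf x)^{\pm1}:\mathbf x\in\mathcal B\big].
$$

*Proof.* Let $\mathcal R'=\mathcal R[(ACD)^{-1}]$. This is a unique factorisation domain, and we denote its fraction field by $K$. By Lemma 1, there is a solution $\varphi$ of (2.1) whose values at the ends of one horizontal step of $S$ are new indeterminates $t_1,t_2$. Every value of $\varphi$ is a nonzero linear form in $t_1,t_2$ over $K$.

Any three consecutive points of $S$ satisfy a linear relation. Up to translation, the possibilities are as follows.

| Points | $\varepsilon$ | Relation | Value of $\tau$ outside their three blocks of $\mathcal B$ |
|---|---|---|---|
| $(0,0),(1,0),(2,0)$ | $\pm1$ | (2.2), with $w^{\mp}$ | none |
| $(0,0),(0,1),(0,2)$ | $\pm1$ | (2.5) | none |
| $(0,0),(0,1),(1,1)$ | $1$ | (2.3) | none |
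| $(0,0),(1,0),(1,1)$ | $1$ | (2.4) | $\tau_{-1,1}$ |
| $(0,1),(0,0),(1,0)$ | $-1$ | (2.1a) | none |
| $(0,1),(1,1),(1,0)$ | $-1$ | (2.1b) | $\tau_{-1,0}$ |

The two exceptional values occur only in the coefficient of the middle point. Each is the corner of a stencil whose other eight points lie in $\mathcal B$, so it belongs to $\mathcal R$ by (1.1). In every case, therefore, the two outer coefficients are units of $\mathcal R'$ and the middle one lies in $\mathcal R'$.

It follows that consecutive pairs of values of $\varphi$ along $S$ are related by matrices in $GL_2(\mathcal R')$. Hence at each point of $S$ we have $\varphi=r_1t_1+r_2t_2$, where $r_1,r_2$ generate the unit ideal of $\mathcal R'$.

Let $\pi$ be a prime of $\mathcal R'$. Extend $\operatorname{ord}_\pi$ to $K(t_1,t_2)$ by giving a polynomial the least order of its coefficients. Then $\varphi$ has order zero on $S$, and $\tau$ has order zero on $\mathcal B$. Apply Lemma 2 with $N=3$ and $\kappa_m=2\ell_m-2$. The values of $F$ on $\mathcal I$ are the values of $\varphi$ on $S$, together with the $\tau(n,m)$ for $\ell_m-1\le n\le\ell_{m+\varepsilon}$. All of them have order zero, and so do the coefficients of (2.6). Thus $\operatorname{ord}_\pi\tau\ge0$ everywhere. Since $\pi$ is arbitrary, $\tau$ takes its values in $\mathcal R'$.

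Finally, let $\pi$ be one of $A,C,D$ other than $\Lambda$. The solution with $\pi=0$ vanishes nowhere. By induction along the evolution, every value of $\tau$ has order zero at $\pi$, so $\pi$ occurs in no denominator. ∎

### Periodic reductions

Given a period $\mathbf s$, write $\nu=s_2n-s_1m$. The set $s_2\le\nu<s_2+d$ is a staircase of type $\varepsilon=\operatorname{sign}s_1$. Its band is $0\le\nu<2d$, which contains $2d$ points modulo $\mathbf s$.

**Proposition 4.** *Every $\mathbf s$-periodic reduction of (1.1) has the Laurent property over $\mathbb Z[A,B,C,D,\Lambda^{-1}]$. If $s_1,s_2$ are positive and coprime, the first and the last $\min(s_1,s_2)$ of the initial values $x_0,\dots,x_{2d-1}$ occur in no denominator.*

*Proof.* The reduction is a birational map, so its generic solution vanishes nowhere. This solution therefore agrees with the Laurent polynomials of Proposition 3, evaluated at periodic initial values.

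For the second statement, let $r=\min(s_1,s_2)$ and $0\le i<r$. By (1.2), $x_{2d+i}=fx_i+f'$, where $f,f'$ are nonzero Laurent polynomials in $x_r,\dots,x_{2d-1}$. So $x_r,\dots,x_{2d+r-1}$ all have order zero in each of $x_0,\dots,x_{r-1}$. Every $x_\nu$ is a Laurent polynomial in the former variables, hence has nonnegative order in the latter. The symmetry $\nu\mapsto2d-1-\nu$ deals with the last $r$ initial values. ∎

For $\mathbf s=(2,1)$ this recovers [4, Proposition 1]. In general, integer coefficients with $\Lambda=\pm1$ and initial values $\pm1$ give integer sequences.

## 4 Theta function solutions of the periodic reductions

In this section $s_1,s_2$ need not be coprime. Put $\sigma=s_1+s_2$. Let $\delta=1$ if $3\mid\sigma$ and $\delta=0$ otherwise, and let $g=d-1-\delta$.

### The spectral curves

Write $\lambda^{s_1}(\lambda-1)^{s_2}=R_3/R_0$ with coprime monic polynomials. Put $d_j=\deg R_0+j\sigma/3$, so that $d_3=\deg R_3$ and $d_0+d_3=d_1+d_2=d$. We consider the curves

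$$
R_0(\lambda)\mu^3-R_1(\lambda)\mu^2+R_2(\lambda)\mu-R_3(\lambda)=0,\qquad \deg R_j\le d_j. \tag{4.1}
$$

If $\delta=1$, we require $R_j=3\lambda^{d_j}+\cdots$ for $j=1,2$. In both cases the free coefficients form an affine space $\mathcal T$ of dimension $d+1-\delta=g+2$.

For $\delta=1$, the substitution $\mu=\lambda^{\sigma/3}(1+y)$ turns (4.1) into

$$
y^3+\lambda^{-1}\big(R_\infty+O(y,\lambda^{-1})\big)=0,
$$

where $R_\infty$ is a nonconstant affine function on $\mathcal T$. Let $\mathcal T^\circ$ be the set where the following $2+\delta$ affine functions are nonzero:

$$
R_2(1);\qquad R_2(0)\ \text{ if } s_1>0,\quad R_1(0)\ \text{ if } s_1<0;\qquad R_\infty\ \text{ if }\delta=1. \tag{4.2}
$$

Over $\mathcal T^\circ$ there is a single branch at $\lambda=\infty$. Thus the curve is irreducible, and we complete it by one smooth point $O$, at which $\lambda$ has a triple pole. In $\mathbb C\times\mathbb P^1$ it meets $\mu\in\{0,\infty\}$ in two smooth points, $P$ over $\lambda=0$ and $Q$ over $\lambda=1$. At both of them $\lambda$ is a local coordinate, and

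$$
\operatorname{div}\mu=s_1P+s_2Q-\sigma O. \tag{4.3}
$$

Sard's theorem, applied to the constant term of $R_2$, shows that the general member $X$ is smooth. At infinity the differences of the three roots $\mu_i$ grow like $\lambda^{(\sigma-\delta)/3}$. So the discriminant $R_0^4\prod_{i<j}(\mu_i-\mu_j)^2$ has degree $2d-2\delta$. By the Riemann–Hurwitz formula, $X$ has genus $g$.

### The solutions

We use Baker–Akhiezer functions, as was done for AKP in [12]; for facts on theta functions see [13]. Let $\Theta$ be the Riemann theta function of $X$, with $\Theta=1$ if $g=0$. Let $E$ be the prime form and $\mathcal A$ the Abel map based at $O$. Fix lifts of $O,P,Q$ to the universal cover, and put $U=\mathcal A(P)$, $V=\mathcal A(Q)$ and

$$
e_P(\xi)=\frac{E(\xi,P)E(Q,O)}{E(\xi,O)E(Q,P)},\qquad e_Q(\xi)=\frac{E(\xi,Q)E(P,O)}{E(\xi,O)E(P,Q)}.
$$

Then $e_P(Q)=e_Q(P)=1$. Since $E$ is antisymmetric, $e_Q/e_P\to-1$ at $O$.

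Call $z\in\mathbb C^g$ *good* if $\theta(n,m):=\Theta(z+nU+mV)$ never vanishes. For good $z$, the expressions

$$
\psi(n,m)=\Theta\big(z+nU+mV+\mathcal A(\xi)\big)\,e_P(\xi)^n\,e_Q(\xi)^m
$$

are meromorphic sections of one line bundle $\mathcal L$ on $X$. By Riemann's theorem, the theta factor vanishes on a nonspecial divisor of degree $g$ that avoids $O$. This has the following consequence.

(U) *A section of $\mathcal L$ with divisor at least $nP+mQ-(n+m)O$ is a constant multiple of $\psi(n,m)$. It is zero if its pole at $O$ has order less than $n+m$.*

The leading terms of $\psi$ are listed below. The last row defines the constants $A,B,C$, and we set $D=-1$.

| | at $O$, $t=1/e_P$ | at $P$, $t=e_P$ | at $Q$, $t=e_Q$ |
|---|---|---|---|
| $\psi$ | $(-1)^m\theta\,t^{-n-m}$ | $\theta_{10}\,t^n$ | $\theta_{01}\,t^m$ |
| $\lambda$ | $-Ct^{-3}$ | $At$ | $1-Bt$ |

We claim that

$$
\theta_{11}\psi-\theta_{01}\psi_{10}-\theta_{10}\psi_{01}=0, \tag{4.4a}
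$$

$$
C\theta\psi_{21}+A\theta_{10}\psi_{11}-D\theta_{01}\psi_{20}+D\lambda\theta_{21}\psi=0. \tag{4.4b}
$$

In each left-hand side the leading terms cancel at all three points. So both vanish by (U), applied at $(n+1,m+1)$ and at $(n+2,m+1)$ respectively.

Removing first $\psi_{20}$ and then $\psi_{10}$ from (4.4b) by means of (4.4a), we find

$$
(\lambda-1)\theta_{11}\theta_{21}\psi=-\theta_{21}\theta_{10}\psi_{01}+(A\theta_{10}\theta_{11}-\theta_{01}\theta_{20})\psi_{11}+C\theta\theta_{11}\psi_{21}.
$$

The coefficient of $t^{m+1}$ at $Q$ in this identity is the $(1,1)$-shift of (1.1). Hence $\theta$ solves the trilinear BSQ equation.

Now let $\rho(n,m)$ be a polynomial of degree at most two, with quadratic part $\alpha n^2+\beta nm+\gamma m^2$. Let $h$ have period 3, with $h(0)h(1)h(2)=1$. Substitution shows that

$$
\tau=e^{\rho}\,h(n+m)\,\theta,\qquad \chi=e^{\rho+\beta(n+m)}\,h(n+m+1)\,\psi \tag{4.5}
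$$

satisfy (1.1) and (4.4), with $(A,B,C,D)$ replaced by $(e^{2\alpha-\beta}A,\,e^{2\gamma-\beta}B,\,e^{-3\beta}C,\,D)$.

By (4.3), $s_1U+s_2V$ is a period of the Jacobian. A shift by $\mathbf s$ therefore multiplies $\theta$ by the exponential of an affine function of $(n,m)$. We can choose $\rho$ to cancel this factor, and may still add to it any quadratic polynomial in $\nu$. We take $h=1$ when $\delta=0$. Then $\tau$ is $\mathbf s$-periodic, and we call it a *theta solution*. The curve, $z$, $\rho$ and $h$ contribute

$$
(g+2)+g+3+2\delta=2d+3
$$

parameters. This equals the number of initial values plus the three coefficients $A,B,C$.

**Proposition 5.** *With $D=-1$, the coefficients and initial values of the theta solutions are Zariski dense in $\mathbb C^{2d+3}$.*

*Proof.* On a small connected open set of parameters, the coefficients and initial values define a holomorphic map $\Psi$ to $\mathbb C^{2d+3}$. We first show that each fibre of $\Psi$ contains only countably many points with good $z$. All such points give the same nowhere vanishing solution $\tau$.

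By (U) and (4.3), $\chi(\mathbf x+\mathbf s)=c(\mathbf x)\,\mu\,\chi(\mathbf x)$ for some nonzero numbers $c(\mathbf x)$. Compare (4.4a) at $\mathbf x$ and at $\mathbf x+\mathbf s$. Since $\chi_{10}$ and $\chi_{01}$ are linearly independent, $c$ is constant.

Equation (4.4a) expresses each row of $\chi$ through the row below. It also turns (4.4b) into a third-order recurrence along a row, with nonzero outer coefficients. Hence $\Phi=(\chi(0,0),\chi(1,0),\chi(2,0))^T$ satisfies

$$
\mathcal M(\lambda)\Phi=c\mu\,\Phi,
$$

where $\mathcal M$ is a $3\times3$ matrix over $\mathbb C(\lambda)$ that depends only on $\tau$ and the coefficients. As $c\mu$ has degree three over $\mathbb C(\lambda)$, its minimal polynomial is the characteristic polynomial of $\mathcal M$. In particular $\det\mathcal M=c^3R_3/R_0$. This leaves three choices for $c$, and each determines the curve (4.1).

The eigenvalue $c\mu$ is simple, so the ratios of the entries of $\Phi$ are determined as well. These entries have poles of orders $0,1,2$ at $O$. By (U), they generate over $\mathbb C[\lambda]$ all sections of $\mathcal L$ that are regular away from $O$, so they have no common zero there. The poles of their ratios thus determine the zero divisor of $\chi(0,0)$, and with it $z$ modulo periods. Finally, $\tau/\theta$ leaves countably many choices for $\rho$ and $h$.

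Suppose that $\Psi$ nowhere has rank $2d+3$. On an open set where its rank is constant, the fibres are manifolds of positive dimension. The parameters with $z$ not good form a countable union of analytic hypersurfaces. The fibre through a good point lies in none of them, so it contains uncountably many good points, a contradiction. Hence the image of $\Psi$ contains an open set. The proposition follows because good points are dense. ∎

## 5 Bilinear recurrences and growth

Let $s_1,s_2$ be coprime. Choose integers with $s_2c_1-s_1c_2=1$, and put $v=c_1U+c_2V$. A theta solution then reads

$$
x_\nu=e^{\rho(\nu)}h_\nu\,\Theta(z+\nu v), \tag{5.1}
$$

with $\rho$ quadratic, $h_{\nu+3}=h_\nu$ and $h_0h_1h_2=1$. When $\delta=0$ we have $h=1$. When $\delta=1$, any such $h$ can occur, because $\nu\equiv s_2(n+m)\pmod3$.

The following lemma is needed only for sharpness. The second half of its proof is a Lefschetz-type argument, in the spirit of [14].

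**Lemma 6.** *If the free coefficients of (4.1) are algebraically independent over $\mathbb Q$, then $\mathbb Zv$ is Zariski dense in the Jacobian of $X$.*

*Proof.* We may assume $g\ge1$. The family and the point $v$ are defined over $\mathbb Q$, so it suffices to treat the Jacobian $J$ of the generic curve over $\mathbb C(\mathcal T)$. Let $J_1$ be the identity component of the closure of $\mathbb Zv$. It is an abelian subvariety defined over $\mathbb C(\mathcal T)$.

Suppose that $J_1=0$, so that $v$ has finite order $e$. Then $x_{\nu+1}x_{\nu-1}/x_\nu^2$ has period $3e$ for every theta solution. By Proposition 5, the same holds for every nowhere vanishing solution of (1.2) with $CD\ne0$. However, $x_\nu=\nu+\tfrac12$ solves (1.2) whenever

$$
A+B+C+2D=0,\qquad As_1^2+Bs_2^2+C(s_1-s_2)^2+2D(s_1^2+s_1s_2+s_2^2)=0.
$$

For $C=4$ and $D=1$ these equations can be solved for $A,B$ unless $\mathbf s=(-1,1)$, in which case $g=0$. The ratio for this solution is $1-(\nu+\tfrac12)^{-2}$, which is not periodic. Hence $J_1\ne0$.

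Suppose next that $J_1\ne J$, so that $g\ge2$, and let $J_2$ be the complementary abelian subvariety. Then $H_1(X,\mathbb Q)=W_1\oplus W_2$, with nonzero orthogonal summands that are invariant under monodromy.

Members of $\mathcal T^\circ$ can be singular only on $Y=\{(\lambda,\mu):\mu\ne0\}\subset\mathbb C^2$. After dividing (4.1) by $\mu$, the monomials with free coefficients include $1$, $\mu$, and one of $\lambda$, $\lambda\mu$. So the curves are hyperplane sections of an embedding of $Y$ in projective space. The singular members form a dense subset $\Delta$ of the dual variety, which is irreducible. If $\Delta$ is a hypersurface, its general member has a single node, by the biduality theorem [15, Ch. 1].

By the Picard–Lefschetz formula, a small loop around $\Delta$ acts as a transvection. A transvection that preserves both summands is trivial on one of them, say $W_i$. All these loops are conjugate up to inversion, so the monodromy on $W_i$ factors through $\pi_1(\mathcal T^\circ)$. This also holds if $\Delta$ has higher codimension.

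Fix the functions (4.2) at their values on a general member. This leaves an affine space $\mathcal T'\subset\mathcal T^\circ$ of dimension at least $g-\delta\ge1$. Over its smooth members, $W_i$ has trivial monodromy. The period map of $J_i$ is then a holomorphic map from a Zariski open subset of $\mathcal T'$ to a bounded domain, so it is constant. Thus $J_i$ is a constant abelian variety over this set.

The Abel map followed by projection to $J_i$ now gives a nonconstant rational map from the total space of the curves over $\mathcal T'$ to an abelian variety. But that total space is rational, since (4.1) is linear in the coordinates of $\mathcal T'$. This is impossible, and so $J_1=J$. ∎

Give the coefficients and initial values of (1.2) arbitrary values in a field, with $\Lambda x_0\cdots x_{2d-1}\ne0$. Define $x_\nu$ by evaluating the Laurent polynomials of Proposition 4. This agrees with iterating (1.2) as long as no zero is met. Let $M$ be either of the two matrices

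$$
M_{\nu,k}=x_{\nu+k}\,x_{\nu-k},\qquad \nu,k\in\mathbb Z\quad\text{or}\quad \nu,k\in\mathbb Z+\tfrac12.
$$

**Proposition 7.** *The rank of $M$ is at most $2^{d-1}$. If $3\mid s_1+s_2$, the columns with $3\nmid2k$ have rank at most $2^{d-2}$. Both bounds are attained when the coefficients and initial values are indeterminates.*

*In particular, there are constants $\gamma_k$, not all zero, such that*

$$
\sum_{k=0}^{2^{d-1}}\gamma_k\,x_{\nu+k}\,x_{\nu-k}=0\qquad\text{for all }\nu\in\mathbb Z. \tag{5.2}
$$

*For an integer sequence they can be taken to be integers.*

*Proof.* Let $\vec\Theta$ be the vector of the $2^g$ theta functions of second order. Its entries are linearly independent, and the addition formula reads

$$
\Theta(z+z')\,\Theta(z-z')=\vec\Theta(z)\cdot\vec\Theta(z').
$$

For a theta solution (5.1) we obtain

$$
M_{\nu,k}=e^{2\rho(\nu)}\,e^{\rho''k^2}\,h_{\nu+k}h_{\nu-k}\;\vec\Theta(z+\nu v)\cdot\vec\Theta(kv).
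$$

The two exponentials only rescale rows and columns. For $\delta=0$, the rank is therefore at most $2^g=2^{d-1}$.

For $\delta=1$, look at the residues of the integers $\nu+k$, $\nu-k$ and $4\nu$ modulo 3. They are all equal if $3\mid2k$, and all different otherwise. Hence

$$
h_{\nu+k}h_{\nu-k}=\begin{cases}h_{4\nu}^{2},&3\mid 2k,\\ h_{4\nu}^{-1},&3\nmid 2k.\end{cases}
$$

Each of these two classes of columns has rank at most $2^g=2^{d-2}$, and together they have rank at most $2^{d-1}$.

The minors expressing these bounds are Laurent polynomials over $\mathbb Z$, homogeneous of degree zero in $A,B,C,D$. They vanish on all theta solutions, so they vanish identically by Proposition 5. The bounds therefore hold for all data, over any field. A linear relation among the columns $k=0,\dots,2^{d-1}$ gives (5.2).

For sharpness, one solution attaining the bounds suffices. Take a curve as in Lemma 6 and a good $z$. As the Jacobian is connected, the points $z+\nu v$ are Zariski dense when $\nu$ runs through any arithmetic progression. So the vectors $\vec\Theta(z+\nu v)$ span $\mathbb C^{2^g}$ along any such progression, and likewise the vectors $\vec\Theta(kv)$. This gives rank $2^g$ for $\delta=0$, and for each class of columns when $\delta=1$.

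In the latter case, $M_{\nu,k}$ is, up to the rescaling, the product of

$$
\big(h_{4\nu}^{2}\,\vec\Theta(z+\nu v),\ h_{4\nu}^{-1}\,\vec\Theta(z+\nu v)\big)
$$

with $(\vec\Theta(kv),0)$ or $(0,\vec\Theta(kv))$, according to the class of $k$. If $h_0^3\ne h_1^3$, both families span $\mathbb C^{2^{g+1}}$, and the rank is $2^{d-1}$. ∎

We do not claim that (5.2) is the shortest bilinear recurrence. If $s_1,s_2$ are not coprime, Propositions 4 and 5 still apply. The same computation then bounds the rank of $\big(\tau(\mathbf x+\mathbf y)\tau(\mathbf x-\mathbf y)\big)_{\mathbf x,\mathbf y\in\mathbb Z^2}$ by $2^{d-1}$. So the values along every lattice line satisfy a recurrence of the form (5.2).

### Two examples

For $\mathbf s=(2,1)$ we have $d=3$ and $\delta=1$. By Proposition 7, the three columns with $2k=1,5,7$ are dependent. This is the seventh-order relation reported in [4].

For $\mathbf s=(-2,1)$ we have $g=2$. With $A=B=D=1$ and $C=-1$, the recurrence is

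$$
x_{\nu+3}x_\nu x_{\nu-3}=(x_{\nu+2}x_{\nu-2}+x_{\nu+1}x_{\nu-1})x_\nu+x_{\nu+1}^2x_{\nu-2}+x_{\nu+2}x_{\nu-1}^2.
$$

The initial values $x_0=\dots=x_5=1$ give the integer sequence

$$
\dots,4,\,1,1,1,1,1,1,\,4,\,10,\,40,\,85,\,541,\,5089,\,50689,\dots
$$

The rows $\nu=3,4,5,6$ of $M$ determine the relation (5.2) up to a scalar. Therefore, for all $\nu$,

$$
x_{\nu+4}x_{\nu-4}=-x_{\nu+3}x_{\nu-3}+2x_{\nu+2}x_{\nu-2}+21x_{\nu+1}x_{\nu-1}+21x_\nu^2.
$$

This is an eighth-order relation of the kind found in [7] for genus two sigma functions.

### Growth

Finite rank yields duplication formulae, as it does for elliptic divisibility sequences.

**Proposition 8.** *The numerator and the denominator of the generic iterate $x_\nu$ of (1.2) have degree $O(\nu^2)$ in the initial values. In particular, the algebraic entropy vanishes.*

*Proof.* Take integer indices, and let $(\gamma_{ij})$ be the inverse of a maximal invertible submatrix $(M_{\nu_j,k_i})$ of $M$. Then

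$$
M_{\nu,k}=\sum_{i,j}\gamma_{ij}\,M_{\nu,k_i}\,M_{\nu_j,k}.
$$

The cases $k=\nu$ and $k=\nu+1$ express $x_{2\nu}x_0$ and $x_{2\nu+1}x_{-1}$ as fixed quartic forms in terms whose indices lie at bounded distance from $\pm\nu$.

Let $\deg$ be the degree in one of the variables $x_i$ or $x_i^{-1}$, extended to rational functions, and put $G(L)=\max_{|\nu|\le L}\deg x_\nu$. There are constants $L_0,G_0\ge0$ with $G(2L)\le4G(L+L_0)+G_0$. The nondecreasing function $G^*(L)=G(L+2L_0)+G_0/3$ then satisfies $G^*(2L)\le4G^*(L)$. So $G(L)=O(L^2)$. By Proposition 4, $x_\nu$ is a Laurent polynomial, and we have just bounded all of its exponents by $O(\nu^2)$. ∎

## 6 Laurentness of the higher Gel'fand–Dikii systems

Let $N\ge2$. The $N$-fold reduction of AKP described in [4] gives, for $j=1,\dots,N-1$,

$$
a\,\tau^{(j-1)}_{11}\tau^{(j)}+r_j\,\tau^{(j-1)}_{10}\tau^{(j)}_{01}=(a+r_j)\,\tau^{(j)}_{10}\tau^{(j-1)}_{01},\qquad \tau^{(N-1)}=\tau^{(0)}_{-1,0}. \tag{6.1}
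$$

Here $a=p-q$ and $r_j=q-\omega_j(p)$, which we treat as indeterminates. For $N=4$, the functions $\tau^{(0)},\tau^{(1)},\tau^{(2)}$ are those called $\varphi,\tau,\psi$ in [4].

Put $F((N-1)n-j,m)=\tau^{(j)}(n,m)$. Then (6.1) becomes (2.6), with $(a_k,b_k,c_k)=(a,r_j,-a-r_j)$ for $j\equiv-k\pmod{N-1}$. No auxiliary function has to be removed here, so the next statement is a direct application of [5].

**Proposition 9.** *For every $N$ and every initial set $\mathcal I$ as in Lemma 2, the system (6.1) has the Laurent property. The coefficients lie in $\mathbb Z[a,r_1^{\pm1},\dots,r_{N-1}^{\pm1}]$ for $\varepsilon=1$, and in $\mathbb Z[a^{\pm1},r_1,\dots,r_{N-1}]$ for $\varepsilon=-1$. Its $\mathbf s$-periodic reduction is a map of dimension $(N-1)|s_1|+Ns_2$ with the Laurent property.*

*Proof.* Each step of the evolution is birational, so the generic solution vanishes nowhere. Lemma 2 gives the result with all of $a$, $r_j$ and $a+r_j$ inverted. Set to zero one of these that is not inverted in the statement. Every equation keeps its leading term and at least one other term, so the steps remain birational. As in Proposition 3, this factor occurs in no denominator.

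For the reduction, take $\varepsilon=\operatorname{sign}s_1$ and $\kappa_m=\lceil(N-1)s_1m/s_2\rceil$. Then $\mathcal I$ is the set

$$
0\le s_2k-(N-1)s_1m<(N-1)|s_1|+Ns_2,
$$

and we specialise to periodic initial values as in Proposition 4. ∎

For $N=4$ and $\mathbf s=(2,1)$, write $F(k,m)=X_{k-6m}$. The three recurrences defining the 10-dimensional map of [4] merge into the single Gale–Robinson recurrence

$$
b_k\,X_{k+4}X_{k-6}=(a+b_k)\,X_{k+3}X_{k-5}-a\,X_kX_{k-2},\qquad b_{k+3}=b_k.
$$
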